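\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ld}{\lambda}
\newcommand{\sg}{\sigma}

\title{A Constant-Factor Approximation for Stochastic Makespan Minimization with Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We are given $n$ tasks, each of which occupies an interval on a line of $m$ resources and has an independent random size. Knowing only the distributions, we must select $r$ tasks so as to minimize the expected maximum load on a resource. Gupta, Kumar, Nagarajan and Shen gave an $O(\log\log m)$-approximation for this problem and showed that their LP relaxation has integrality gap $\Omega(\log^* m)$. This left open whether a constant factor is achievable. We show that it is. Our results are as follows.
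\begin{itemize}[noitemsep]
\item A randomized polynomial-time $O(1)$-approximation for arbitrary size distributions.
\item An $(O(1),O(1))$-bicriteria approximation for selecting a maximum-weight set of tasks under a budget on the expected makespan.
\item An $\Omega(\log\log m)$ integrality gap for the earlier LP, which matches its upper bound.
\end{itemize}
We build on the idea of Ibrahimpur and Swamy of controlling an expected norm through a short sequence of deterministic thresholds, one for each scale. The two main ingredients are: (1) a structural theorem showing that thresholds which vary along the line give a proxy for the expected makespan, even though the loads are correlated; and (2) a dynamic program, with a linear program in each entry, that finds the thresholds and the tasks together.
\end{abstract}

\section{Introduction}

A basic question in stochastic optimization is how to commit to a set of requests before their sizes are known, without overloading any resource. In stochastic load balancing each job uses one machine. The machine loads are then independent, and this fact underlies the known constant-factor approximations~\cite{KRT00,GKNS21,Mol19,IS20}. In many applications a request uses several resources at once. A reservation holds capacity throughout a window of time, and a connection uses every link of a path. One random size then appears in many loads.

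The fundamental problem of this kind is \emph{stochastic makespan minimization with intervals}, introduced by Gupta, Kumar, Nagarajan and Shen~\cite{GKNS22}. The resources are the points of $[m]=\{1,\dots,m\}$. Task $j\in[n]$ has a nonempty interval $I_j\subseteq[m]$ and a random size $X_j\ge0$. The sizes are independent, and their distributions have finite support and are listed in the input. The \emph{expected makespan} of $S\subseteq[n]$ is
\[
\cost(S):=\E\Bigl[\max_{x\in[m]}\ \sum_{j\in S:\,x\in I_j}X_j\Bigr].
\]
Given $r\le n$, we seek a set of $r$ tasks of minimum cost. Let $\OPT$ denote this minimum.

Gupta et al.\ obtained an $O(\log\log m)$-approximation, which to our knowledge has remained the best guarantee. They also proved an $\Omega(\log^*m)$ gap for their relaxation. So the question of a constant-factor approximation could not be settled by better rounding of that LP.

\paragraph{Our contributions.}
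Our main result answers this question.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm for stochastic makespan minimization with intervals that, with probability at least $1-2^{-n}$, returns $r$ tasks of cost $O(\OPT)$.
\end{theorem}

There is no assumption on the distributions, and the number of tasks is met exactly. The constant is absolute, but as our proof stands it is very large. We derive Theorem~\ref{thm:main} from a result for the weighted packing problem.

\begin{theorem}\label{thm:pack}
There are an absolute constant $C$ and a randomized algorithm with the following guarantee. Given task weights $w\ge0$ and $\delta>0$, it runs in time polynomial in the input size and $\log(1/\delta)$. It always returns a set $S$ with $\cost(S)\le C$, and with probability at least $1-\delta$,
\[
w(S)\ \ge\ \tfrac1{128}\max\{w(S^*):\cost(S^*)\le1\}.
\]
\end{theorem}

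We also determine the integrality gap of the LP of~\cite{GKNS22} for intervals: it is $\Theta(\log\log m)$ (Theorem~\ref{thm:gap}).

Our starting point is the framework of Ibrahimpur and Swamy~\cite{IS20} for stochastic minimum-norm optimization. They summarize a random vector with independent coordinates by a short sequence of thresholds, one for each scale. At each scale, they split the sizes into truncated and exceptional parts and control the truncated parts by effective sizes with a parameter suited to that scale. The numbers of coordinates above the thresholds are concentrated at all scales simultaneously, and there are few enough threshold sequences to try them all. We carry this idea over to correlated loads. One sequence no longer suffices, so every point of the line receives its own, and the enumeration becomes a dynamic program.

\paragraph{Related work.}
Kleinberg, Rabani and Tardos~\cite{KRT00} gave an $O(1)$-approximation for expected makespan on identical machines, using the effective sizes of Hui~\cite{Hui88}. This was extended to unrelated machines by Gupta et al.~\cite{GKNS21}, to $\ell_p$ norms by Molinaro~\cite{Mol19}, and to $\mathsf{Top}_\ell$ norms in~\cite{IS20}. Recent work studies adaptive policies~\cite{EGMMZ25} and policies that reserve several machines for a job~\cite{AGIOS26}. The closest work to ours is~\cite{GKNS22}, which also treats paths in trees and objects in the plane. Its algorithm splits the tasks into $O(\log\log m)$ groups at doubly exponential scales and pays a constant for each group.

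Several of our tools come from elsewhere. Telescoping suprema over partitions of doubly exponential size is the method of generic chaining~\cite{Tal21}, and truncating along such a chain goes back to Ossiander~\cite{Oss87}. Classifying intervals by their bottleneck is standard for unsplittable flow~\cite{CMS07,BSW14}, and we use the left-to-right rounding of~\cite{CCKR11}. Our top-down sampling resembles the rounding of~\cite{GKR00}. The reduction from Theorem~\ref{thm:main} to Theorem~\ref{thm:pack} adapts the decomposition idea of Carr and Vempala~\cite{CV02}.

\section{Technical overview and organization}

Tasks of very different lengths can each look harmless and still pile up. Inside a long task of large realized size there may be so many shorter tasks that one of them is large too, and so on through $\log\log m$ scales (Section~\ref{sec:gap}). A good solution must therefore divide its makespan among the scales, and the right division changes along the line. The algorithm has to find this division.

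\paragraph{Ladders and certificates (Section~\ref{sec:cert}).}
A \emph{ladder} is a sequence $(c_1,\dots,c_t)$ with bounded sum, where $c_s$ is the height reserved for scale $s$. We label points and tasks with ladders. A task labelled $(c_1,\dots,c_t)$ is truncated at $c_t$ and competes for capacity with the tasks that have the same label. Its rare larger values are charged to the earlier entries, according to which of the thresholds $c_s+\dots+c_t$ they exceed. A \emph{certificate} is a labelling that meets deterministic conditions of this kind. We show that a certified set has cost $O(1)$.

\paragraph{Existence of certificates (Section~\ref{sec:exist}).}
Conversely, every set of cost at most $1$ has a certified subset that carries a constant fraction of its weight. We cut the line into nested cells of small weight and let the \emph{height} of a cell be the median makespan of the tasks inside it. The ladder of a point records the drops in height along its cells, so its sum telescopes. Disjoint cells behave independently, as machines do. Hence very few subcells have a noticeable chance of exceeding the height of their parent, and we can afford to discard those that do.

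\paragraph{The algorithm (Section~\ref{sec:alg}).}
There are only $O(n)$ ladders, and they form a tree. For each pair of an interval and a ladder we solve an LP that chooses tasks and subintervals. We then round these LPs from the top down. The rounding loses a constant factor overall, independent of the depth. Finally, we combine constantly many packings with the tasks that occur in packings most often, which gives exactly $r$ tasks.

\section{Preliminaries}\label{sec:prelim}

Task $j$ \emph{covers} $x$ if $x\in I_j$, and \emph{lies in} $J$ if $I_j\subseteq J$. For numbers $a_j$, we write $a(S)=\sum_{j\in S}a_j$. Since sizes are nonnegative, for any $\mu_i\ge0$,
\begin{equation}\label{eq:subadd}
\one_A\le\textstyle\sum_i\mu_i\one_{S_i}\quad\Longrightarrow\quad\cost(A)\le\sum_i\mu_i\,\cost(S_i).
\end{equation}
If the union of independent events with probabilities $p_i$ has probability at most $\delta\le1/2$, then
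\begin{equation}\label{eq:indep}
\textstyle\sum_ip_i\le-\ln(1-\delta)\le2\delta.
\end{equation}

The \emph{effective size} of a random variable $Y$ is $\beta_\ld(Y):=\log_\ld\E[\ld^Y]$ for $\ld>1$, and $\beta_1(Y):=\E[Y]$. It is additive over independent variables. For $\ld>1$, Markov's inequality gives $\Pr[Y>\beta_\ld(Y)+v]\le\ld^{-v}$. If $Y\in[0,1]$ and $\ld\ge4$, then convexity gives
\begin{equation}\label{eq:beta}
\E[Y]\le\beta_\ld(Y)\le\ld\,\E[Y].
\end{equation}
Write $X^{\ge2}:=X\cdot\one_{X\ge2}$ and $X^{<2}:=X-X^{\ge2}$. The next lemma is well known~\cite{KRT00,IS20}.

\begin{lemma}\label{lem:excep}
If $\cost(S)\le1$, then $\sum_{j\in S}\E[X_j^{\ge2}]\le2$.
\end{lemma}

\begin{proof}
We have $\E[\max_{j\in S}X_j]\le1$, so with probability at least $1/2$ all sizes in $S$ are below $2$. Considering the first task of size at least $2$ gives $\E[\max_{j\in S}X_j]\ge\frac12\sum_{j\in S}\E[X_j^{\ge2}]$.
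\end{proof}

The following lemma uses the stopping argument of Hoffmann-J{\o}rgensen~\cite{HJ74}.

\begin{lemma}\label{lem:hj}
Let $\ld\ge4$, and let $Y$ be a sum of independent variables $Y_j\in[0,1]$. If $\Pr[Y>1]\le2\ld^{-3}$, then $\sum_j\beta_\ld(Y_j)\le2$.
\end{lemma}

\begin{proof}
Put $\delta=2\ld^{-3}$. The first partial sum that exceeds $1$ is at most $2$. Given its index, the sum of the remaining terms is independent of the earlier terms and is stochastically dominated by $Y$. So $\Pr[Y>2i+1]\le\delta\Pr[Y>2i-1]$, and hence $\Pr[Y>2i-1]\le\delta^i$ for $i\ge1$. As $\delta\ld^2\le1/2$, we get $\E[\ld^Y]\le\ld+\sum_{i\ge1}\delta^i\ld^{2i+1}\le2\ld\le\ld^2$.
\end{proof}

\paragraph{Cutting the line.}
The \emph{gaps} of $Z\subseteq[m]$ are the maximal intervals of $[m]\setminus Z$.

\begin{lemma}\label{lem:cut}
Suppose that the tasks have nonnegative values with total $A$, and let $\eta>0$. There is a set $Z$ with $|Z|\le A/\eta$ such that the tasks lying in any one gap have total value at most $\eta$.
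\end{lemma}

\begin{proof}
Scan from left to right, and let $z$ be the last point added to $Z$ (initially $0$). Add $x$ as soon as the tasks lying in $(z,x]$ have total value more than $\eta$. Different points of $Z$ are charged to disjoint sets of tasks.
\end{proof}

This gives a union bound over the line that does not depend on $m$.

\begin{lemma}\label{lem:max}
Let $\ld\ge4$, and associate independent variables $Y_j\in[0,1]$ with some of the tasks. Suppose that $\sum_j\E[Y_j]\le\ld^{27}$, and that $\sum_{j:x\in I_j}\beta_\ld(Y_j)\le17$ for every $x$. Then for all $v\ge0$,
\[
\Pr\Bigl[\max_x\sum_{j:x\in I_j}Y_j>3(46+v)\Bigr]\le\ld^{-v}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} with values $\E[Y_j]$ and $\eta=1/\ld$. For each $z\in Z$, form the sum of $Y_j$ over the tasks covering $z$. For each gap, form the sum over the tasks lying in it. There are at most $2\ld^{28}+1\le\ld^{29}$ sums, and each has effective size at most $17$, by hypothesis or by~\eqref{eq:beta}. So with probability at least $1-\ld^{-v}$, none of them exceeds $17+29+v$. A task that covers a point of a gap either lies in that gap or covers one of the two adjacent points of $Z$. Hence the load at any point is bounded by the total of three of these sums.
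\end{proof}

\section{Ladders and certificates: a proxy for the expected makespan}\label{sec:cert}

In Sections~\ref{sec:cert}--\ref{sec:round} we work with a \emph{normalized instance}. It has at most $n$ tasks, all sizes are below $2$, and task $j$ has a \emph{mass} $q_j\in[\frac1{100n},1]$. The masses will be scaled weights.

Let $\Lambda=2^{12}$, and fix $\ld_1\in\{\Lambda,\Lambda^5,\Lambda^{25}\}$. The algorithm will try all three values. Define
\[
\ld_{t+1}:=\ld_t^{125},\qquad H:=2\ld_1^3+1,
\]
and let $T$ be the largest $t$ with $\ld_t\le100n$, or $T=1$ if there is none. Note that $H=O(1)$. We will use that $\sum_{t\ge s}\ld_t^{-y}\le2\ld_s^{-y}$ for $y\ge1/2$.

\begin{definition}
A \emph{ladder} of length $t\le T$ is a sequence $\sg=(c_1,\dots,c_t)$, $t\ge1$, of integer powers of $2$ such that $c_s\ge2^{-s}$ for all $s$ and $\sum_sc_s\le H$. We write $(c_1,\dots,c_t)\preceq(c'_1,\dots,c'_{t'})$ if $t\le t'$, $c_s=c'_s$ for all $s<t$, and $c_t\le c'_t$.
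\end{definition}

The relation $\preceq$ is the ancestor relation of a tree with root $(1/2)$. The \emph{successors} of $(c_1,\dots,c_t)$ in this tree are $(c_1,\dots,c_{t-1},2c_t)$ and $(c_1,\dots,c_t,2^{-t-1})$, whenever these are ladders. The number $\gamma_t$ of powers of $2$ in $[2^{-t},H]$ satisfies
\begin{equation}\label{eq:gamma}
\gamma_t\le t+3+3\log_2\ld_1\le4\log_2\ld_t\le\sqrt{\ld_t}.
\end{equation}
So there are at most $\prod_{s\le t}\gamma_s\le\ld_t$ ladders of length $t$, and $O(n)$ ladders in all.

Let $\sg=(c_1,\dots,c_t)$. Task $j$ is \emph{admissible} for $\sg$ if
\begin{align}
\E\bigl[\min(X_j/c_t,1)\bigr]&\le\ld_t^{27}q_j,\tag{A1}\label{A1}\\
\Pr[X_j>c_s+\dots+c_t]&\le\ld_s^{27}q_j\qquad\text{for all }s\le t.\tag{A2}\label{A2}
\end{align}
Its \emph{demand} for $\sg$ is
\[
d_j(\sg):=\beta_{\ld_t}\bigl(\min(X_j/c_t,1)\bigr)+\ld_t^2\Pr[X_j>c_t]+\ld_tq_j\one_{t\ge2}.
\]

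\begin{definition}\label{def:cert}
A \emph{$B$-certificate} for a set $S$ assigns a ladder $\sg(x)$ to each point $x$ and a ladder $\sg_j$ to each $j\in S$, such that:
\begin{enumerate}[(i),noitemsep]
\item $\sg_j\preceq\sg(x)$ for all $x\in I_j$;
\item each $j\in S$ is admissible for $\sg_j$;
\item for every ladder $\sg$ and point $x$, the tasks with $\sg_j=\sg$ that cover $x$ satisfy $\sum_jd_j(\sg)\le B$.
\end{enumerate}
It is \emph{exact} if each $\sg_j$ is the lowest common ancestor of $\{\sg(x):x\in I_j\}$.
\end{definition}

Any subset of a certified set is certified by the same labels.

\begin{theorem}\label{thm:sound}
If $q(S)\le1$ and $S$ has a $17$-certificate, then $\cost(S)\le150(3H+2)$.
\end{theorem}

\begin{proof}
Consider a task with label $(c_1,\dots,c_t)$. Write $b_{j,s}:=c_s+\dots+c_t$ and $c_0:=2$. Then
\begin{equation}\label{eq:split}
X_j\le\min(X_j,c_t)+\sum_{s=1}^tc_{s-1}\one_{X_j>b_{j,s}}.
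\end{equation}
This is clear if $X_j\le c_t$. If $b_{j,s}<X_j\le b_{j,s-1}$, then the right side equals $b_{j,s-1}$. If $X_j>b_{j,1}$, then it is at least $2$.

For a point $x$, define two kinds of sums over the tasks of $S$ that cover $x$:
\begin{itemize}[noitemsep]
\item $D_{t,c}(x)$ is the sum of $\min(X_j/c,1)$ over tasks whose label has length $t$ and last entry $c$;
\item $K_s(x)$ is the sum of $\one_{X_j>b_{j,s}}$ over tasks whose label has length at least $s$.
\end{itemize}
Let $U$ be the largest of all these sums over all points. Fix $x$, let $\sg(x)=(C_1,\dots,C_\tau)$, and put $C_0=2$. By~(i), a label of length $t$ at $x$ has the form $(C_1,\dots,C_{t-1},c)$ with $c\le C_t$. Summing~\eqref{eq:split}, and recalling that $c$ is a power of $2$, the load at $x$ is at most
\[
\sum_{t\le\tau}\sum_{c\le C_t}c\,D_{t,c}(x)+\sum_{s\le\tau}C_{s-1}K_s(x)\ \le\ (2H+H+2)\,U.
\]
It remains to show that $\E[U]\le150$. We check the hypotheses of Lemma~\ref{lem:max} for each family.

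For $D_{t,c}$ take $\ld=\ld_t$. The total expectation is at most $\ld_t^{27}$, by~\eqref{A1} and $q(S)\le1$. The tasks contributing at $x$ have a common label, so their effective sizes sum to at most $17$ by~(iii).

For $K_s$ take $\ld=\ld_s$. The total expectation is at most $\ld_s^{27}$ by~\eqref{A2}. At most $\gamma_t$ labels of length $t$ occur at $x$. For labels of length $s$ we use the second term of the demand. For longer labels we use~\eqref{A2} and the third term. By~\eqref{eq:gamma},
\[
\E[K_s(x)]\le\frac{17\gamma_s}{\ld_s^2}+\ld_s^{27}\sum_{t>s}\frac{17\gamma_t}{\ld_t}
\le17\ld_s^{-3/2}+34\ld_s^{27-62}\le\frac1{\ld_s}.
\]
By~\eqref{eq:beta}, the effective sizes at $x$ sum to at most $1$.

At most $\gamma_t+1\le\ld_t$ families use the parameter $\ld_t$. Hence for $v\ge2$,
\[
\Pr[U>3(46+v)]\le\sum_t\ld_t^{1-v}\le2\ld_1^{1-v}.
\]
Integrating gives $\E[U]\le144+6\int_2^\infty\ld_1^{1-v}\,dv\le150$.
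\end{proof}

\section{Every good solution has a large certified subset}\label{sec:exist}

We now prove our main structural result.

\begin{theorem}\label{thm:complete}
Let $S^*$ be a set of tasks in a normalized instance, with $\cost(S^*)\le1$ and $0.48\le q(S^*)\le1$. For some $\ld_1\in\{\Lambda,\Lambda^5,\Lambda^{25}\}$, a subset of $S^*$ of mass at least $0.15$ has an exact $8$-certificate.
\end{theorem}

\subsection{Cells, heights and labels}

\paragraph{Cells.}
Let $N_u:=\Lambda^{5^u}$ and $Z_0=Z_1=\emptyset$. For $u\ge2$, obtain $Z_u$ from $Z_{u-1}$ by adding the points given by Lemma~\ref{lem:cut} for the masses of $S^*$ and $\eta=1/N_u$. Call the gaps of $Z_u$ the \emph{level-$u$ cells}. Both $|Z_u|$ and the number of level-$u$ cells are at most $2N_u$. For $u\ge2$, the tasks of $S^*$ lying in one such cell have mass at most $1/N_u$.

The \emph{home} of a task of $S^*$ is the least $u$ for which it covers a point of $Z_u$. The home exists because masses are positive, and it is at least $2$. Choose $\rho\in\{0,1,2\}$ so that the set $S$ of tasks with home congruent to $\rho+2$ modulo $3$ has $q(S)\ge0.16$. From now on we consider only tasks of $S$.

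Set $\ld_1=N_\rho$. For $t\ge1$, put $a=\rho+3(t-1)$, so that $\ld_t=N_a$. \emph{Phase $t$} consists of the following objects, where $\ld=\ld_t$.
\begin{itemize}[noitemsep]
\item The \emph{parents} are the level-$a$ cells, except that $[m]$ is the only parent of phase $1$. There are at most $2\ld$ parents. For $t\ge2$, each holds mass at most $1/\ld$.
\item The \emph{blocks} are the level-$(a+1)$ cells. There are at most $2\ld^5$ blocks. For $t\ge2$, each holds mass at most $\ld^{-5}$.
\item The \emph{anchors} are the points of $Z_{a+2}$. There are at most $2\ld^{25}$ anchors.
\item The \emph{children} are the level-$(a+3)$ cells. Each holds mass at most $\ld^{-125}$. They are the parents of phase $t+1$.
\item The \emph{tasks} of phase $t$ are those with home $a+2$.
\end{itemize}
A task of phase $t$ covers an anchor of phase $t$, and lies in a block of phase $s$ for each $s\le t$. Tasks lying in a child of phase $t$ have phase greater than $t$. A task of phase $t\ge2$ has $\frac1{100n}\le q_j\le1/\ld_t$, so every task has phase at most $T$.

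\paragraph{Heights.}
For a cell $Q$, let $M(Q)$ be the random makespan of the tasks of $S$ that lie in $Q$. The \emph{height} of a child $Q$ is the median
\[
h(Q):=\min\{h\ge0:\Pr[M(Q)>h]\le1/2\}.
\]
Thus $\Pr[M(Q)\ge h(Q)]\ge1/2$, and $h(Q)\le2$ since $\cost(S)\le1$. The parent of phase $1$ is given height $\ld_1^3$. The height of a child is never more than that of its parent.

Let $\lceil y\rceil_t$ be the smallest power of $2$ that is at least $\max(y,2^{-t})$. For $y\ge0$ we have $\lceil y\rceil_t\le2^{-t}+2y$. The \emph{class} of a phase-$t$ child $Q$ with parent $P$ is
\[
c(Q):=\lceil h(P)-h(Q)\rceil_t.
\]

\paragraph{Bad blocks and records.}
A phase-$t$ block $R$ with parent $P$ is \emph{good} if
\begin{equation}\label{eq:good}
\Pr[M(R)>h(P)]\le\ld_t^{-3},
\end{equation}
and \emph{bad} otherwise.

For each phase-$t$ anchor $z$ and each of the two directions, list the phase-$t$ children in the order in which they are met when moving away from $z$. A child is a \emph{record} if, in some list, its class is strictly smaller than the class of every earlier child. In particular, the first child of a list is a record.

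Let $S'\subseteq S$ be the set of tasks that do not lie in a bad block or a record of any phase.

\begin{lemma}\label{lem:discard}
$q(S\setminus S')\le\sum_t3/\ld_t$.
\end{lemma}

\begin{proof}
Fix $t$ and write $\ld=\ld_t$. If $t=1$, all blocks are good by Markov's inequality. Let $t\ge2$. The variables $M(R)$ for the blocks of a parent $P$ are independent, and each is at most $M(P)$. So $\sum_R\Pr[M(R)>h(P)]\le1$ by~\eqref{eq:indep}, and $P$ has at most $\ld^3$ bad blocks. The bad blocks of the phase therefore hold mass at most $2\ld\cdot\ld^3\cdot\ld^{-5}=2/\ld$.

Each list creates at most $\gamma_t$ records, since their classes strictly decrease. So for every $t\ge1$ the records hold mass at most $4\ld^{25}\gamma_t\,\ld^{-125}\le1/\ld$.
\end{proof}

\paragraph{Labels.}
We define $\sg(x)=(c_1(x),c_2(x),\dots)$ one entry at a time, starting with $P_1=[m]$. Suppose that the phase-$t$ parent $P_t\ni x$ has been defined.
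\begin{itemize}[noitemsep]
\item If $x$ belongs to a child $Q$ of $P_t$ that is not a record, set $c_t(x)=c(Q)$. If $t<T$, continue with $P_{t+1}=Q$; otherwise stop.
\item In all other cases, set $c_t(x)=\lceil h(P_t)\rceil_t$ and stop.
\end{itemize}
The heights telescope, so $\sum_tc_t(x)\le1+2\ld_1^3=H$. Hence $\sg(x)$ is a ladder. For $j\in S'$, let $\sg_j$ be the lowest common ancestor of $\{\sg(x):x\in I_j\}$.

The next lemma is the reason for discarding records. It shows that a label is always justified by a cell that the task covers completely. For an anchor $z$, we use the convention $M(\{z\})=h(\{z\})=0$.

\begin{lemma}\label{lem:witness}
Let $j\in S'$ have phase $t$, and let $P_1\supseteq\dots\supseteq P_t$ be the parents in which it lies. Then $\sg_j=(c_1,\dots,c_t)$ has length $t$. Moreover, there is a \emph{witness} $Q_j\subseteq I_j$, which is a child or a single anchor of phase $t$, such that
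\begin{equation}\label{eq:witness}
c_s+\dots+c_t\ \ge\ h(P_s)-h(Q_j)\qquad\text{for all }s\le t.
\end{equation}
\end{lemma}

\begin{proof}
Since $j\in S'$, none of $P_2,\dots,P_t$ is a record. So the label of every $x\in I_j$ has length at least $t$ and begins with $c_s=c(P_{s+1})\ge h(P_s)-h(P_{s+1})$ for $s<t$. The task covers a phase-$t$ anchor $z$. This point belongs to no child of phase $t$, so $\sg(z)$ has length exactly $t$. It follows that $\sg_j$ has length $t$, with last entry $c_t=\min_{x\in I_j}c_t(x)$. It now suffices to prove~\eqref{eq:witness} for $s=t$.

If $c_t=\lceil h(P_t)\rceil_t$, take $Q_j=\{z\}$. Otherwise $c_t=c(Q)$ for a child $Q$ that meets $I_j$ and is not a record. In the list from $z$ that contains $Q$, some earlier child $Q'$ has $c(Q')\le c(Q)$. This child is between $z$ and $Q$, so $Q'\subseteq I_j\subseteq P_t$. Take $Q_j=Q'$.
\end{proof}

Two witnesses of the same phase are equal or disjoint. The variable $M(Q_j)$ depends only on tasks of later phases than $j$, and it is at least $h(Q_j)$ with probability at least $1/2$.

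\subsection{Capacity and admissibility}

\begin{lemma}\label{lem:capacity}
Fix a ladder $\sg=(c_1,\dots,c_t)$ and a point $x$. Let $G$ be the set of tasks of $S'$ that have label $\sg$ and cover $x$. Then
\[
\sum_{j\in G}\beta_{\ld_t}\bigl(\min(X_j/c_t,1)\bigr)\le6\qquad\text{and}\qquad\sum_{j\in G}d_j(\sg)\le8.
\]
\end{lemma}

\begin{proof}
Write $\ld=\ld_t$ and $c=c_t$. All tasks of $G$ have phase $t$ and lie in the same good block $R$. Let $P$ be its parent. Split $G$ into three groups, according to whether the witness is to the left of $x$, contains $x$, or is to the right of $x$. Within a nonempty group, let $Q$ be the witness nearest to $x$. Every task of the group covers all of $Q$, and $c+h(Q)\ge h(P)$ by~\eqref{eq:witness}.

Let $Y$ be the total size of the group. Then $M(R)\ge Y+M(Q)$, and the two terms are independent. By~\eqref{eq:good},
\[
\tfrac12\Pr[Y>c]\le\Pr[M(R)>h(P)]\le\ld^{-3}.
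\]
Lemma~\ref{lem:hj}, applied to the variables $\min(X_j/c,1)$, bounds their total effective size by $2$. Also, \eqref{eq:indep} gives $\sum_j\Pr[X_j>c]\le4\ld^{-3}$ over the group. Finally, if $t\ge2$ then $q(G)\le1/\ld$, because $G$ lies in $P$. The total demand of $G$ is thus at most $6+12/\ld+1\le8$.
\end{proof}

\begin{lemma}\label{lem:adm}
The tasks of $S'$ that are not admissible for their labels have mass at most $\sum_t2/\ld_t$.
\end{lemma}

\begin{proof}
First consider~\eqref{A1}. Each task of phase $t$ covers an anchor, and at most $\gamma_t$ labels of length $t$ occur at an anchor. By Lemma~\ref{lem:capacity} and~\eqref{eq:beta}, the left sides of~\eqref{A1} over the phase-$t$ tasks of $S'$ sum to at most $2\ld_t^{25}\cdot6\gamma_t\le\ld_t^{26}$. So the phase-$t$ tasks that violate~\eqref{A1} have mass at most $1/\ld_t$.

Now consider~\eqref{A2} for a fixed $s$. Let $R$ be a good block of phase $s$ with parent $P$. Order the tasks of $S'$ that lie in $R$ by nondecreasing phase. For such a task, with label $(c_1,\dots,c_t)$, let $\mathcal A_j$ be the event $X_j>c_s+\dots+c_t$. Let $\mathcal F_j$ be the event that $j$ is the first task for which $\mathcal A_j$ occurs.

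The event $\mathcal F_j$ depends only on tasks of phase at most $t$, so it is independent of $M(Q_j)$. If $\mathcal F_j$ occurs and $M(Q_j)\ge h(Q_j)$, then $M(R)\ge X_j+M(Q_j)>h(P)$ by~\eqref{eq:witness}. Hence
\[
\tfrac12\Pr\Bigl[\bigcup_j\mathcal A_j\Bigr]=\tfrac12\sum_j\Pr[\mathcal F_j]\le\Pr[M(R)>h(P)]\le\ld_s^{-3}.
\]
The events $\mathcal A_j$ are independent, so $\sum_j\Pr[\mathcal A_j]\le1$ by~\eqref{eq:indep}. Every task of $S'$ of phase at least $s$ lies in one of at most $2\ld_s^5$ good blocks. So the tasks that violate~\eqref{A2} for this $s$ have mass at most $2\ld_s^5/\ld_s^{27}\le1/\ld_s$.
\end{proof}

\begin{proof}[\bf Finishing up the proof of Theorem~\ref{thm:complete}]
Remove the inadmissible tasks from $S'$, leaving all labels unchanged. By the definition of $\sg_j$ and Lemma~\ref{lem:capacity}, the remaining set has an exact $8$-certificate. By Lemmas~\ref{lem:discard} and~\ref{lem:adm}, its mass is at least $0.16-\sum_t5/\ld_t\ge0.16-10/\Lambda\ge0.15$.
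\end{proof}

\section{The approximation algorithm}\label{sec:alg}

\paragraph{Overview.}
Theorems~\ref{thm:sound} and~\ref{thm:complete} reduce the packing problem to a deterministic one: find a certified set of large mass. Sections~\ref{sec:lp} and~\ref{sec:round} solve this problem within a constant factor, and Section~\ref{sec:finish} deduces Theorems~\ref{thm:pack} and~\ref{thm:main}.

We round each demand down to a nonnegative rational number, with error at most $1/n$. In this section $d_j(\sg)$ denotes the rounded value. An $8$-certificate remains valid after rounding. A $16$-certificate for the rounded demands is a $17$-certificate for the true ones.

\subsection{LP relaxation}\label{sec:lp}

A \emph{frame} is a pair $F=(J,\sg)$ of an interval and a ladder. Its \emph{subframes} are the frames $G=(J_G,\sg')$ such that $J_G\subseteq J$ and $\sg'$ is a successor of $\sg$. The \emph{root} is $F_0=([m],(1/2))$. There are $O(m^2n)$ frames.

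We compute a value $V(F)$ for every frame, starting from the leaves of the tree of ladders. The LP for $F=(J,\sg)$ has a variable $p_G$ for each subframe $G$. It has a variable $y_j$ for each task that lies in $J$, is admissible for $\sg$, and has $d_j(\sg)\le8$. For all other tasks we put $y_j=0$.
\begin{align}
\max\quad&\sum_jq_jy_j+\sum_GV(G)\,p_G\tag{LP$_F$}\label{lp}\\
\text{s.t.}\quad&\sum_{j:x\in I_j}d_j(\sg)\,y_j\le8&&\forall x\in J\label{lp:cap}\\
&\sum_{G:x\in J_G}p_G\le1&&\forall x\in J\label{lp:disj}\\
&y_j+\sum_{G:I_j\subseteq J_G}p_G\le1&&\forall j\label{lp:once}\\
&y,p\ge0.\notag
\end{align}
Constraint~\eqref{lp:once} prevents a task from being counted at many depths. Let $\ell$ be the number of ladders. We define $V(F)$ to be the optimal value rounded down to a multiple of $1/(100m\ell)$. This keeps all numbers of polynomial size.

\begin{lemma}\label{lem:relax}
If $S$ has an exact $8$-certificate, then $V(F_0)\ge q(S)-0.01$.
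\end{lemma}

\begin{proof}
Call $(J,\sg)$ \emph{active} if $J$ is a maximal interval of $\{x:\sg\preceq\sg(x)\}$. The root is active, and there are at most $m\ell$ active frames. The active subframes of an active frame have disjoint intervals, because the two successors of a ladder have no common descendant. So the active frames form a tree.

For an active frame $F=(J,\sg)$, let $S_F$ be the set of tasks of $S$ that lie in $J$ and have $\sg\preceq\sg_j$. Set $p_G=1$ for the active subframes, set $y_j=1$ for the tasks of $S_F$ with $\sg_j=\sg$, and set all other variables to $0$. By exactness, a task with $\sg_j=\sg$ lies in no active subframe. So this is a feasible solution to~\eqref{lp}. Every other task of $S_F$ belongs to $S_G$ for an active subframe $G$. By induction, $V(F)\ge q(S_F)$ up to the rounding errors in the subtree of $F$. These errors total at most $0.01$.
\end{proof}

\subsection{Rounding algorithm and analysis}\label{sec:round}

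Fix an optimal solution $(y,p)$ for each frame. Starting from $F_0$, we process a frame $F=(J,\sg)$ as follows. Each step uses fresh randomness.
\begin{enumerate}[label=R\arabic*.]
\item Mark each task independently with probability $y_j/2$. Order the tasks by left endpoint. \emph{Accept} a marked task $j$ if the earlier marked tasks that cover the left endpoint of $I_j$ have total demand at most $8$.
\item Sample a family of subframes with pairwise disjoint intervals, in which each $G$ appears with probability $p_G$. Process these subframes recursively.
\end{enumerate}
Step R2 can be carried out in polynomial time because~\eqref{lp:disj} has an interval matrix. Thus $p$ is a convex combination of integral solutions. Let $S$ be the set of tasks accepted by at least one frame.

\begin{lemma}\label{lem:valid}
The set $S$ always has a $16$-certificate.
\end{lemma}

\begin{proof}
The processed frames containing a point $x$ form a chain, in which each ladder is a successor of the previous one. Let $\sg(x)$ be the last of these ladders. Label each $j\in S$ with the ladder of one frame that accepted it. Conditions (i) and (ii) of Definition~\ref{def:cert} hold by construction.

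For (iii), note that at most one processed frame with a given ladder contains $x$. Let $j$ be the last task covering $x$ that this frame accepts. The earlier accepted tasks that cover $x$ also cover the left endpoint of $I_j$. So their demand is at most $8$, and $j$ adds at most $8$.
\end{proof}

The proof also shows that at most $m\ell$ frames are processed.

\begin{lemma}\label{lem:value}
$\E[q(S)]\ge V(F_0)/8$.
\end{lemma}

\begin{proof}
Define $u_j(F):=y_j+\sum_Gp_Gu_j(G)$, where $(y,p)$ is the solution for $F$. Note that $u_j(G)=0$ unless $I_j\subseteq J_G$. By induction, \eqref{lp:once} gives $u_j(F)\le1$, and the objective gives $V(F)\le\sum_jq_ju_j(F)$.

Let $\pi_j(F)$ be the probability that $j$ is accepted somewhere during the processing of $F$, including the recursive calls. We prove by induction that
\[
u_j(F)/8\le\pi_j(F)\le u_j(F)/2,
\]
which implies the lemma. Let $a$ be the probability that $F$ itself accepts $j$. By~\eqref{lp:cap}, the expected demand tested in step R1 is at most $4$. So $y_j/4\le a\le y_j/2$ by Markov's inequality.

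At most one sampled subframe contains $I_j$. Hence $j$ is accepted in a recursive call with probability $b=\sum_Gp_G\pi_j(G)$, and $b\le1/2$ by the induction hypothesis. Steps R1 and R2 are independent, so $\pi_j(F)=b+a(1-b)$. This lies between $b+y_j/8$ and $b+y_j/2$, which completes the induction.
\end{proof}

\subsection{Finishing up the proofs of Theorems~\ref{thm:pack} and~\ref{thm:main}}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:pack}]
We try all three values of $\ld_1$, and all $W=2^iw_j$ with $w_j>0$ and $0\le i\le\lceil\log_2n\rceil$. For each choice, put $q_j=w_j/W$. Delete every task with $q_j\notin[\frac1{100n},1]$ or $\E[X_j^{\ge2}]>200q_j$, and replace $X_j$ by $X_j^{<2}$ for the remaining tasks. This gives a normalized instance.

Compute the values $V$, and run the rounding algorithm $\lceil128n\ln(1/\delta)\rceil$ times. Whenever a run gives $q(S)>1$, replace $S$ by a subset of mass in $[1/2,1]$. Such a subset exists because all masses are at most $1$. Return the set of largest weight found, or the empty set if there is none.

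Every set found has mass at most $1$ and a $17$-certificate for the true demands. By Theorem~\ref{thm:sound}, its cost for the truncated sizes is at most $150(3H+2)$. The parts $X_j^{\ge2}$ add at most $200q(S)\le200$. This proves the bound on the cost.

Let $S^*$ maximize $w(S^*)$ subject to $\cost(S^*)\le1$. We may assume $w(S^*)>0$. One of our guesses satisfies $w(S^*)\le W<2w(S^*)$, so that $1/2<q(S^*)\le1$. The tasks of $S^*$ deleted for small mass have total mass at most $0.01$. By Lemma~\ref{lem:excep}, those deleted for large $\E[X_j^{\ge2}]$ have mass at most $2/200$. So Theorem~\ref{thm:complete} applies to the rest of $S^*$.

For the right value of $\ld_1$, Lemma~\ref{lem:relax} gives $V(F_0)\ge0.14>1/8$, and Lemma~\ref{lem:value} gives $\E[q(S)]\ge1/64$. Since $q(S)\le n$, each run has $q(S)\ge1/128$ with probability at least $1/(128n)$. So with probability at least $1-\delta$ we find a set of weight at least $W/128\ge w(S^*)/128$.
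\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha=128$. We give a procedure that either fails or returns $r$ tasks of cost at most $8\alpha C$. If $\OPT\le1$, it fails with probability at most $2^{-n}$.

This suffices. Let $\mu$ be the $r$-th smallest value of $\E[X_j]$, so that $\mu\le\OPT\le r\mu$. The case $\mu=0$ is trivial. Otherwise, run the procedure with the sizes divided by $2^i\mu$, for $0\le i\le\lceil\log_2r\rceil$, and use the smallest $i$ for which it succeeds. With probability at least $1-2^{-n}$, the cost is at most $16\alpha C\cdot\OPT$.

The procedure uses online gradient descent~\cite{Zin03} for $k=4\alpha^2n^2$ rounds, with step size $\eta=1/(2\alpha^2n)$. Start with $w^1=\one$. In round $i$, call Theorem~\ref{thm:pack} with weights $w^i$ and $\delta=2^{-n}/k$ to obtain a set $S_i$. Define
\[
\phi_i(w):=\sum_{j\in[n]}(1-w_j)+\alpha\,w(S_i),
\]
and let $w^{i+1}$ be the projection of $w^i-\eta\nabla\phi_i$ onto $[0,1]^n$. For any $w\in[0,1]^n$,
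\[
\|w^{i+1}-w\|_2^2\le\|w^i-w\|_2^2-2\eta\bigl(\phi_i(w^i)-\phi_i(w)\bigr)+\eta^2\alpha^2n.
\]
Summing over $i$ gives
\[
\frac1k\sum_i\bigl(\phi_i(w^i)-\phi_i(w)\bigr)\le\frac n{2\eta k}+\frac{\eta\alpha^2n}2=\frac12.
\]

Suppose that $\OPT\le1$ and that all calls succeed. For an optimal set $S^*$ we then have $\phi_i(w^i)\ge\sum_{j\in S^*}(1-w^i_j)+w^i(S^*)=r$. Let $f_j$ be the fraction of rounds in which $j\in S_i$. Minimizing $\frac1k\sum_i\phi_i(w)$ over $w\in[0,1]^n$ yields
\begin{equation}\label{eq:cover}
\sum_j\min(1,\alpha f_j)\ge r-\tfrac12.
\end{equation}
The procedure fails if~\eqref{eq:cover} does not hold.

Otherwise, let $A=\{j:\alpha f_j\ge1/4\}$. Since $\one_A\le\frac{4\alpha}k\sum_i\one_{S_i}$, \eqref{eq:subadd} gives $\cost(A)\le4\alpha C$. If $|A|\ge r$, return any $r$ tasks of $A$. If not, let $\Delta=r-|A|\ge1$. By~\eqref{eq:cover}, $\sum_{j\notin A}\alpha f_j\ge\Delta-\frac12\ge\Delta/2$.

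We now add tasks to $A$ greedily. As long as fewer than $\Delta$ tasks have been added, the unselected tasks satisfy $\sum_j\alpha f_j\ge\Delta/2-\Delta/4=\Delta/4$. So some $S_i$ contains at least $\Delta/(4\alpha)$ unselected tasks, and we add these. After at most $4\alpha$ such steps we have at least $r$ tasks. Their cost is at most $8\alpha C$ by~\eqref{eq:subadd}, and we return any $r$ of them.
\end{proof}

\section{Integrality gap of the effective-size LP}\label{sec:gap}

For the guess $\OPT\le1$, the relaxation of~\cite{GKNS22} splits $X_j$ into $X'_j=X_j\one_{X_j\le1}$ and $X''_j=X_j-X'_j$. It asks for $y\in[0,1]^n$ such that $\sum_jy_j\ge r$, $\sum_j\E[X''_j]\,y_j\le2$, and
\begin{equation}\label{eq:gkns}
\sum_{j:\,I_j\cap K\ne\emptyset}\beta_{|K|}(X'_j)\,y_j\le b\,|K|\qquad\text{for all nonempty }K\subseteq[m],
\end{equation}
where $b$ is a sufficiently large constant. Gupta et al.\ show that if this LP is feasible, then $\OPT=O(\log\log m)$. Their bound is tight.

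\begin{theorem}\label{thm:gap}
For infinitely many $m$, there is an instance for which this LP is feasible for every $b\ge2$, but $\OPT=\Omega(\log\log m)$.
\end{theorem}

\begin{proof}
Let $n_i=2^{2^i}$ for $i=1,\dots,L$, and let $m=n_L$. For each $i$, divide $[m]$ into $n_i$ equal intervals. Place one task on each of them, with size $1/2$ with probability $n_i^{-1/2}$ and size $0$ otherwise. Let $r=n$, so that all tasks must be selected.

Take $y=\one$, and consider a set $K$ of size $k$. At most $\min(k,n_i)$ tasks of level $i$ meet $K$. For $k\ge2$, each has effective size at most $n_i^{-1/2}(\sqrt k-1)/\ln k\le\frac12\sqrt{k/n_i}$, and the last bound also holds for $k=1$. So the left side of~\eqref{eq:gkns} is at most
\[
\frac k2\sum_i\min\Bigl(\sqrt{k/n_i},\sqrt{n_i/k}\Bigr)\le2k,
\]
because $n_{i+1}\ge4n_i$. The other constraints hold trivially.

On the other hand, an interval of level $i$ contains $n_i$ tasks of level $i+1$, each of which is nonzero with probability $1/n_i$. Descend through the levels, moving to a nonzero task whenever there is one. The expected load at the final point is at least $\frac12(1-1/e)(L-1)=\Omega(\log\log m)$.
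\end{proof}

\section{Conclusions and discussion}

We have given a constant-factor approximation for stochastic makespan minimization with intervals. The main step was to show that, after discarding a constant fraction of the weight, a bound on the expected makespan can be certified by short sequences of thresholds attached to the points of the line.

The most natural next question is whether a constant factor is possible for the other set systems of~\cite{GKNS22}, such as paths in trees and fat objects in the plane. Our proof relies on the line in particular for the number of records and for the number of frames. In a tree, one anchor can be adjacent to many cells, and there can be exponentially many connected regions.

It would also be interesting to obtain a moderate constant, or an approximation scheme, for intervals. Our constant comes from the rapid growth of the parameters $\ld_t$ and from the reduction to packing, and a much smaller one probably calls for a finer proxy.

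\begin{thebibliography}{99}

\bibitem{AGIOS26}
D.~Alem\'an Espinosa, N.~Garg, S.~Ibrahimpur, N.~Olver, and C.~Swamy.
Stochastic load balancing with machine reservations. arXiv:2607.25183, 2026.

\bibitem{BSW14}
P.~Bonsma, J.~Schulz, and A.~Wiese.
A constant-factor approximation algorithm for unsplittable flow on paths. \emph{SIAM J. Comput.}, 43(2), 2014.

\bibitem{CCKR11}
G.~Calinescu, A.~Chakrabarti, H.~Karloff, and Y.~Rabani.
An improved approximation algorithm for resource allocation. \emph{ACM Trans. Algorithms}, 7(4), 2011.

\bibitem{CV02}
R.~Carr and S.~Vempala.
Randomized metarounding. \emph{Random Structures \& Algorithms}, 20(3), 2002.

\bibitem{CMS07}
C.~Chekuri, M.~Mydlarz, and F.~B. Shepherd.
Multicommodity demand flow in a tree and packing integer programs. \emph{ACM Trans. Algorithms}, 3(3), 2007.

\bibitem{EGMMZ25}
F.~Eberle, A.~Gupta, N.~Megow, B.~Moseley, and R.~Zhou.
Configuration balancing for stochastic requests. \emph{Math. Program.}, 2025.

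\bibitem{GKR00}
N.~Garg, G.~Konjevod, and R.~Ravi.
A polylogarithmic approximation algorithm for the group Steiner tree problem. \emph{J. Algorithms}, 37(1), 2000.

\bibitem{GKNS21}
A.~Gupta, A.~Kumar, V.~Nagarajan, and X.~Shen.
Stochastic load balancing on unrelated machines. \emph{Math. Oper. Res.}, 46(1), 2021.

\bibitem{GKNS22}
A.~Gupta, A.~Kumar, V.~Nagarajan, and X.~Shen.
Stochastic makespan minimization in structured set systems. \emph{Math. Program.}, 192, 2022. Preliminary version in IPCO 2020.

\bibitem{HJ74}
J.~Hoffmann-J{\o}rgensen.
Sums of independent Banach space valued random variables. \emph{Studia Math.}, 52, 1974.

\bibitem{Hui88}
J.~Y. Hui.
Resource allocation for broadband networks. \emph{IEEE J. Selected Areas in Communications}, 6(9), 1988.

\bibitem{IS20}
S.~Ibrahimpur and C.~Swamy.
Approximation algorithms for stochastic minimum-norm combinatorial optimization. In \emph{Proceedings of the 61st FOCS}, 2020.

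\bibitem{KRT00}
J.~Kleinberg, Y.~Rabani, and \'E.~Tardos.
Allocating bandwidth for bursty connections. \emph{SIAM J. Comput.}, 30(1), 2000.

\bibitem{Mol19}
M.~Molinaro.
Stochastic $\ell_p$ load balancing and moment problems via the $L$-function method. In \emph{Proceedings of the 30th SODA}, 2019.

\bibitem{Oss87}
M.~Ossiander.
A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.}, 15(3), 1987.

\bibitem{Tal21}
M.~Talagrand.
\emph{Upper and Lower Bounds for Stochastic Processes}. Springer, second edition, 2021.

\bibitem{Zin03}
M.~Zinkevich.
Online convex programming and generalized infinitesimal gradient ascent. In \emph{Proceedings of the 20th ICML}, 2003.

\end{thebibliography}

\end{document}
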